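\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\out}[2]{|#1\rangle\langle #2|}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf The coherent information below its upper bound:\\
sharp recovery inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel can be reversed on a state $\rho$ exactly when its coherent
information equals $\rS(\rho)$. Let $\delta$ be the deficit and $F$ the
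entanglement fidelity of the best recovery. We improve the known bound
$\delta\geq-\log F$. For every input we prove
$\delta\geq\kappa\log\frac{\kappa}{\kappa-1}\,(1-F)$, where
$\kappa=\Tr\rho^{-1}$, and the constant is optimal for each $\rho$. For
maximally mixed inputs of all sufficiently large dimensions we determine the
whole trade-off between $\delta$ and $F$. It equals $-\log F$ on an interval
and on two sequences known from subfactor theory, and is linear in between.
\end{abstract}

%============================================================%
\section{Sharp coherent information inequality}
%============================================================%

Approximate quantum error correction asks how well a channel can be undone
when it nearly preserves the coherent information. All spaces below are
finite-dimensional and logarithms are natural. Let $\rho$ be a state of rank
$d\geq2$, purified by $\ket{\mathbf u}$ with a $d$-dimensional reference
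system $A$. Let $\Phi$ be a channel with an arbitrary output system $B$, and
write
$I_c(\rho,\Phi)=\rS(\Phi(\rho))-\rS((\mathrm{id}\ot\Phi)(\out{\mathbf u}{\mathbf u}))$.
We compare
\[
\delta=\rS(\rho)-I_c(\rho,\Phi)
\qquad\text{and}\qquad
F=\max_{\mathcal R}\,\langle\mathbf u|
(\mathrm{id}\ot\mathcal R\circ\Phi)(\out{\mathbf u}{\mathbf u})\ket{\mathbf u},
\]
where $\mathcal R$ runs over recovery channels.

It is known that $\delta\geq0$, and that $\delta=0$ if and only if $F=1$
\cite{SN,HJPW}. Zhang \cite{Zhang} examined the structure of this equality
case. The first estimate for $\delta>0$ is due to Schumacher and Westmoreland
\cite{SW}. The best general bound that we know of is
\begin{equation}\label{eq:known}
\delta\geq-\log F .
\end{equation}
It follows from the universal recovery theorem \cite{JRSWW}. Burri
\cite{Burri} showed that it also holds with the fidelity of the Petz or the
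Schumacher--Westmoreland decoder in place of $F$. Estimates in the opposite
direction are discussed in \cite{Kim}.

Our improvement of \eqref{eq:known} depends on $\rho$ through
\[
\kappa=\Tr\rho^{-1}\geq d^2 ,
\]
the inverse being taken on the support. A recovery that always prepares a top
eigenvector of $\rho$ shows that $F\geq d^{-2}\geq1/\kappa$. The sequence
\[
t_0=0,\qquad t_{k+1}=\frac1{\kappa(1-t_k)}
\]
increases to $t_\infty=\frac12(1-\sqrt{1-4/\kappa})\leq2/\kappa$. Put
\[
\Lambda_\kappa=\{t_k:k\geq1\}\cup[t_\infty,1-t_\infty]\cup\{1-t_k:k\geq0\}.
\]
The components of $[1/\kappa,1]\setminus\Lambda_\kappa$ will be called
\emph{gaps}. Let $L_\kappa$ be the continuous function on $[1/\kappa,1]$ that
equals $-\log$ on $\Lambda_\kappa$ and is affine on each gap. Thus
$L_\kappa>-\log$ on every gap. On the last gap $(1-1/\kappa,1)$ we have
\[
L_\kappa(f)=c_\kappa(1-f),\qquad c_\kappa=\kappa\log\frac{\kappa}{\kappa-1}.
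\]

Dilating $\Phi$ with an environment $C$ gives a pure state on $ABC$. Denote
its marginal on $AC$ by $\tau$ and its marginal on $A$ by $\omega$. Then
$\omega>0$ and $\Tr\omega^{-1}=\kappa$. Purity and Uhlmann's theorem give
(compare \cite{SW,KRS})
\begin{equation}\label{eq:env}
\delta=\rS(\tau\,\|\,\omega\ot\tau_C),\qquad
F=\max_\sigma\big\|\sqrt\tau\sqrt{\omega\ot\sigma}\big\|_1^2 ,
\end{equation}
where $\sigma$ runs over states on $C$. Conversely, every state $\tau$ with
$\tau_A=\omega$ comes from some channel. We also use \eqref{eq:env} to define
$\delta$ and $F$ for states $\tau$ with $\tau_A\neq\omega$.

For an operator $X$ on $A\ot C$ and a Hermitian operator $s$ on $C$, set
\[
\E(X)=\Tr_A[(\omega\ot\I)X],\qquad \hat s=\omega^{1/2}\ot s .
\]
The map $\E$ is unital and completely positive, and
$\Tr\hat s^2X=\Tr s^2\E(X)$. Alberti's formula \cite{Alberti} reads
$2\|\sqrt\tau\sqrt\nu\|_1=\inf_{Z>0}(\Tr\tau Z^{-1}+\Tr\nu Z)$. Applying the
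minimax theorem to it and rescaling $Z$, we get
\begin{equation}\label{eq:dualF}
F=\inf\{\Tr\tau Z^{-1}:\ Z>0,\ \E(Z)\leq\I\}.
\end{equation}

Fix $\kappa$. We call a function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$
\emph{admissible} if
\[
\Tr\hat sH\hat sH\leq\Tr s^2,\qquad H=h(Z)^{1/2},
\]
for all states $\omega>0$ with $\Tr\omega^{-1}=\kappa$, all systems $C$, all
Hermitian $s$ and all $Z\geq0$ with $\E(Z)\leq\I$.

Suppose that $h(z)=e^{a-b/z}$ is admissible, where $b>0$. Restrict $C$ to the
support of $\tau_C$, put $s=\tau_C^{1/2}$, and take $Z$ as in
\eqref{eq:dualF}. The Gibbs variational principle and the Golden--Thompson
inequality in the form $\Tr e^{X+Y}\leq\Tr(e^{X/2}e^{Y/2})^2$ \cite{HP} yield
\begin{align*}
\delta&\geq\Tr\tau\log h(Z)-\log\Tr\exp\big(\log\hat s^2+\log h(Z)\big)\\
&\geq a-b\Tr\tau Z^{-1}-\log\Tr\hat sH\hat sH
\ \geq\ a-b\Tr\tau Z^{-1}.
\end{align*}
Optimizing over $Z$, we find that
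\begin{equation}\label{eq:line}
e^{a-b/z}\ \text{is admissible}\quad\Longrightarrow\quad\delta\geq a-bF .
\end{equation}

If $a-bf$ is a tangent of $-\log f$, then $h(z)\leq z$. Such an $h$ is
admissible for a trivial reason, and \eqref{eq:line} returns
\eqref{eq:known}. The new fact is that the \emph{chords} of $-\log$ across the
gaps also give admissible functions. Proposition~\ref{prop:last} in the
Appendix proves this for the last gap and every $\kappa\geq4$.
Proposition~\ref{prop:all} proves it for all gaps when $\kappa$ is large.
Proposition~\ref{prop:sat} supplies the matching channels. Together with
\eqref{eq:line}, they give the following two theorems.

\begin{thrm}\label{th:general}
Let $\rho$ be a state of rank at least two and let $\kappa=\Tr\rho^{-1}$.
\begin{enumerate}[(i)]
\item Every channel $\Phi$ satisfies
\[
\rS(\rho)-I_c(\rho,\Phi)\geq\kappa\log\frac{\kappa}{\kappa-1}\,(1-F).
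\]
For no $\rho$ can this constant be replaced by a larger one.
\item There is an absolute constant $\kappa_0$ such that, if
$\kappa\geq\kappa_0$, every channel $\Phi$ satisfies
$\rS(\rho)-I_c(\rho,\Phi)\geq L_\kappa(F)$.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{th:mixed}
Let $\rho$ be maximally mixed in dimension $d\geq2$. For $f\in[d^{-2},1]$, let
$\Delta_d(f)$ be the infimum of $\rS(\rho)-I_c(\rho,\Phi)$ over all channels
with $F=f$. Then
\[
\Delta_d(f)=L_{d^2}(f)
\]
holds for all $f\in\Lambda_{d^2}\cup[1-d^{-2},1]$. If $d^2\geq\kappa_0$, it
holds for all $f\in[d^{-2},1]$.
\end{thrm}

\begin{remark}
For a maximally mixed qubit, Theorem~\ref{th:general} reads
$\delta\geq4\log\frac43\,(1-F)$. Equality is attained at every
$F\in[\frac34,1]$.

For a maximally mixed input of any dimension, the upper boundary of the
attainable pairs $(F,\delta)$ is of Fano type. Recovering and then twirling
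produces an isotropic state and does not increase the coherent information, so
\[
\delta\leq-F\log F-(1-F)\log\frac{1-F}{d^2-1},
\]
with equality for depolarizing channels. The attainable set is convex
(Section~\ref{sec:sat}). For $d^2\geq\kappa_0$, its closure is therefore
exactly the region between this curve and $L_{d^2}$.
\end{remark}

\begin{remark}
The derivation of \eqref{eq:line} does not use $\tau_A=\omega$. Take
$\omega=\I/d$, and let $\tau$ be complementary to an arbitrary state on $AB$
with $\dim A=d$. Then $\delta=\log d+\rS(A|B)$, and
$F=e^{-H_{\min}(A|B)}/d$ by \cite{KRS}. Hence, for $d^2\geq\kappa_0$,
\[
\rS(A|B)\geq L_{d^2}\big(e^{-H_{\min}(A|B)}/d\big)-\log d ,
\]
and this is the best lower bound in terms of $d$ and $H_{\min}(A|B)$. It is a
fully quantum counterpart of the classical piecewise linear bound relating
conditional entropy to error probability \cite{FM}.
\end{remark}

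\begin{remark}
The theorem of \cite{Zhang} describes $\delta=0$ by a product form of
$\Phi(\rho)$. That form alone is not sufficient: the completely depolarizing
channel on two qubits has a product output, while $\delta=2\rS(\rho)$. We do
not use that theorem.

We have not computed $\kappa_0$. For $\kappa<\kappa_0$, the bound
$\delta\geq L_\kappa(F)$ remains open on the gaps other than the last. For
inputs that are not maximally mixed, we prove optimality only of the constant
$c_\kappa$. Our bounds concern the optimal recovery, and we do not claim them
for the Petz map.
\end{remark}

%============================================================%
\section{Appendix}
%============================================================%

Here $\|\cdot\|$ is the Hilbert--Schmidt norm. For Hermitian $x$ and $y$,
\begin{equation}\label{eq:comm}
\Tr xyxy=\Tr x^2y^2-\tfrac12\|[x,y]\|^2 .
\end{equation}
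In an eigenbasis of $y$, a real function $f$ satisfies
\[
\Tr xf(y)xf(y)=\sum_{i,j}|x_{ij}|^2f(y_i)f(y_j),\quad
\|[x,f(y)]\|^2=\sum_{i,j}|x_{ij}|^2(f(y_i)-f(y_j))^2 .
\]
So the first quantity is monotone in $f\geq0$, and Lipschitz estimates pass to
the second.

Given $s$ and an operator $0\leq Q\leq\I$ on $A\ot C$, we always write
$q=\E(Q)$ and
\begin{equation}\label{eq:D}
\cD=\Tr s^2q-\Tr\hat sQ\hat sQ=\Tr\hat s^2Q(\I-Q)+\tfrac12\|[\hat s,Q]\|^2 .
\end{equation}
The map $Y\mapsto\Tr_A[(\omega^{1/2}\ot\I)Y]$ is the adjoint of an isometry,
and it sends $[\hat s,Q]$ to $[s,q]$. Therefore
\begin{equation}\label{eq:contr}
\|[s,q]\|\leq\|[\hat s,Q]\| .
\end{equation}

\subsection{The dual form of admissibility}

\begin{prop}\label{prop:dual}
Let $h(0)=0$. Let $\Gamma:[0,1]\to[0,\infty)$ satisfy
$\Gamma(x)^2h(\kappa x)=\kappa x^2$ for $0<x\leq1$. Then $h$ is admissible if
and only if
\begin{equation}\label{eq:dual}
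\Tr\hat sQ\hat sQ\leq\Tr s\,\Gamma(q)\,s\,\Gamma(q)
\end{equation}
for all $\omega$ with $\Tr\omega^{-1}=\kappa$, all $C$, all Hermitian $s$ and
all $0\leq Q\leq\I$.
\end{prop}

\begin{proof}
Write $\omega=\sum_i\omega_i\out ii$. The map
$\omega\mapsto\omega'=\omega^{-1}/\kappa$ is an involution on the states with
$\Tr\omega^{-1}=\kappa$. Let $\E'$ be the map $\E$ belonging to $\omega'$. For
operators $V_i:C'\to C$, put
\[
V=\sum_i\ket i\ot V_i,\quad
U=\sum_i\sqrt{\kappa\omega_i}\,\ket i\ot V_i^\dagger,\quad
Q=VV^\dagger,\quad Z=UU^\dagger .
\]
Every $Q\geq0$ arises in this way, and so does every $Z\geq0$. We have
\begin{equation}\label{eq:reflect}
U^\dagger U=\kappa q,\qquad V^\dagger V=\E'(Z).
\end{equation}
In particular, $Q\leq\I$ if and only if $\E'(Z)\leq\I$.

Define $T(s)=V^\dagger\hat sV=\sum_i\sqrt{\omega_i}\,V_i^\dagger sV_i$, so that
$\Tr\hat sQ\hat sQ=\|T(s)\|^2$. For Hermitian $m$ on $C'$ and
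$\hat m=\omega'^{1/2}\ot m$, we have
$U^\dagger\hat mU=\sqrt\kappa\,T^*(m)$, where $T^*$ is the adjoint of $T$. By
\eqref{eq:reflect}, $H=h(Z)^{1/2}$ equals
$\kappa^{-1/2}U\Gamma(q)^{-1}U^\dagger$, with the inverse taken on the support
of $q$. Hence
\[
\Tr\hat mH\hat mH=\big\|\Gamma(q)^{-1/2}\,T^*(m)\,\Gamma(q)^{-1/2}\big\|^2 .
\]
Admissibility thus says that
$m\mapsto\Gamma(q)^{-1/2}T^*(m)\Gamma(q)^{-1/2}$ is always a contraction. Its
adjoint is a contraction exactly when \eqref{eq:dual} holds for all $s$
supported on the support of $q$. The other blocks of $s$ do not affect $T(s)$,
and they contribute nonnegative terms to the right side of \eqref{eq:dual}.
\end{proof}

If $h(0)=0$ and $0\leq h(z)\leq1-b+bz$ for some $b\in[0,1]$, then $h$ is
admissible, because $\Tr\hat sH\hat sH\leq\Tr s^2\E(h(Z))\leq\Tr s^2$. Apply
Proposition~\ref{prop:dual} to $h(z)=z$, and to the function equal to $1$ for
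$z>0$. This gives, respectively,
\begin{equation}\label{eq:basic}
\cD\geq\tfrac12\|[s,\sqrt q]\|^2,\qquad
\Tr\hat sQ\hat sQ\leq\kappa\Tr sqsq .
\end{equation}

\subsection{A weighted Jensen inequality}

\begin{prop}\label{prop:jensen}
Let $h\geq0$ with $h(0)=0$, let $\lambda,\beta>0$, and put
$w=\min\{1,\lambda\sqrt h\}$. Let $\phi$ be convex on $(-\infty,1]$ with
$\phi(1)\leq1$, and assume that
\begin{equation}\label{eq:scalar}
h(z)+z\,\phi\Big(1-\frac{w(z)}z\Big)+\beta w(z)(1-w(z))\leq z\qquad(z>0).
\end{equation}
Let $\phi_0$ be convex and differentiable, with $\phi_0\leq\phi$ on $[0,1]$.
If $Z\geq0$, $\E(Z)\leq\I$, $H=h(Z)^{1/2}$ and $Q=\I-w(Z)$, then
\[
\Tr s^2-\Tr\hat sH\hat sH\geq J+\beta\cD+\tfrac12(\lambda^{-2}-\beta)\|[\hat s,Q]\|^2 ,
\]
where, in an eigenbasis $(e_j)$ of $q$,
\[
J=\Tr s^2\phi_0(q)-\tfrac12\sum_{i,j}|s_{ij}|^2
\big(\phi_0'(q_i)-\phi_0'(q_j)\big)(q_i-q_j).
\]
\end{prop}

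\begin{proof}
Put $X=\I-h(Z)-\beta Q(\I-Q)$. For a unit vector $\xi\in C$, let $\nu$ be the
distribution of $Z$ in the state $\omega\ot\out\xi\xi$. Its mean $m$ is at
most $1$. Use \eqref{eq:scalar}, and then Jensen's inequality for the
probability measure made of $z\,d\nu(z)$ and an extra mass $1-m$:
\begin{align*}
\langle\xi|\E(X)\ket\xi
&\geq(1-m)\phi(1)+\int_{z>0}z\,\phi(1-w/z)\,d\nu\\
&\geq\phi\Big(1-\int w\,d\nu\Big)=\phi\big(\langle\xi|q\ket\xi\big).
\end{align*}
Take $\xi$ proportional to $se_j$, and bound $\phi$ from below by the tangent
of $\phi_0$ at $q_j$. Summing with the weights $\|se_j\|^2$ gives
\[
\Tr\hat s^2X\geq\sum_{i,j}|s_{ij}|^2
\big[\phi_0(q_j)+\phi_0'(q_j)(q_i-q_j)\big]=J .
\]
By \eqref{eq:comm},
$\Tr s^2-\Tr\hat sH\hat sH=\Tr\hat s^2(\I-h(Z))+\frac12\|[\hat s,H]\|^2$.
Moreover $\|[\hat s,Q]\|\leq\lambda\|[\hat s,H]\|$, since $Q$ is a
$\lambda$-Lipschitz function of $H$. Now use \eqref{eq:D}.
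\end{proof}

\subsection{The last gap}

\begin{prop}\label{prop:last}
For every $\kappa\geq4$, the function $h(z)=e^{c_\kappa(1-1/z)}$ is admissible.
\end{prop}

\begin{proof}
Put $\epsilon=1/\kappa$, $c=c_\kappa$, $\lambda=e^{1/25}$, and
\[
\beta=\frac1{1-\epsilon}-c,\qquad\eta=\beta+1-c .
\]
Each of $c$, $\kappa\beta$ and $\eta$ is a power series in $\epsilon$ with
nonnegative coefficients. Evaluation at $\epsilon=0$ and $\epsilon=1/4$ gives
\begin{equation}\label{eq:num}
0.869\leq1/c\leq1,\qquad0\leq\eta\leq0.032,\qquad
0<(\kappa+1)\beta\leq0.914<\lambda^{-2}.
\end{equation}
Define the convex function
\[
\phi(t)=1-(1-t)e^{ct}\quad(0\leq t\leq1),\qquad\phi(t)=(1-c)t\quad(t\leq0).
\]
We have $\phi(1)=1$, $\phi(\epsilon)=0$ and $\phi'(\epsilon)=\beta$. The
quotient $\phi(t)/t=\sum_{j\geq1}(j-c)(ct)^{j-1}/j!$ is convex on $[0,1]$, so
it lies above its tangent at $\epsilon$. Therefore
$\phi_0(t)=\kappa\beta\,t(t-\epsilon)$ satisfies $\phi_0\leq\phi$ on $[0,1]$.

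We verify \eqref{eq:scalar}. If $z\geq w$, it reads
$h+\beta w(1-w)\leq we^{c(1-w/z)}$. This is an equality when $w=1$. When
$w<1$, it follows from $h\leq w^2$ and $\beta\leq1$.

If $z<w$, the right side of \eqref{eq:scalar} minus its left side equals
\[
R+(c-1)(1-w)^2-\eta w(1-w),\qquad R=1-c(1-z)-h(z).
\]
Set $v=c(1/z-1)>0$, so that $h=e^{-v}$ and $w=\min\{1,e^{1/25-v/2}\}$. From
$z<w$ we get $e^{v/2-1/25}<1+v$, which forces $v<3$. The inequality
$x\coth x\leq1+x^2/3$ then gives
$v/(1-e^{-v})\leq1+v/2+v^2/12\leq1+0.75v$. Consequently
\[
R=1-e^{-v}-\frac v{1+v/c}
\geq\frac v{1+0.75v}-\frac v{1+0.869v}\geq\frac{0.119\,v^2}{(1+v)^2}.
\]
For $v\geq2/5$ this exceeds $0.008\geq\eta w(1-w)$. For $v\leq2/5$ it is at
least $0.06v^2$, whereas $1-w\leq(v/2-1/25)_+\leq25v^2/16$ gives
$\eta w(1-w)\leq0.05v^2$. This proves \eqref{eq:scalar}.

We may now apply Proposition~\ref{prop:jensen}. For the quadratic $\phi_0$,
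equations \eqref{eq:comm}, \eqref{eq:contr} and \eqref{eq:basic} give
\[
J+\beta\cD=\beta\big(\kappa\Tr sqsq-\Tr\hat sQ\hat sQ\big)
-\frac{\kappa\beta}2\|[s,q]\|^2\geq-\frac{\kappa\beta}2\|[\hat s,Q]\|^2 .
\]
Since $\lambda^{-2}>(\kappa+1)\beta$, the function $h$ is admissible.
\end{proof}

\subsection{The remaining gaps}

\begin{prop}\label{prop:all}
There is an absolute constant $\kappa_0$ with the following property. If
$\kappa\geq\kappa_0$ and $a-bf$ is the chord of $-\log f$ across a gap of
$\Lambda_\kappa$, then $e^{a-b/z}$ is admissible.
\end{prop}

\begin{proof}
We use induction on the index of the gap, within a larger class of functions.
For $k\geq1$ put $N_k(t)=(t-t_{k-1})(t-t_k)$. Given $h$ with $h(0)=0$, define
$g$ on $(-\infty,1)$ by
\[
h(z)=z\big(1-g(1-1/z)\big).
\]
The range $z\in[\frac23,2]$ corresponds to $|t|\leq\frac12$. For a constant
$K\geq1$, call $h$ \emph{regular of level $k$} if
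\begin{enumerate}[(a)]
\item $g=N_k/W$ on $[-\frac12,\frac12]$, where $W$ is of class $C^2$,
$K^{-1}\leq W\leq K$, and $|W'|,|W''|\leq K$;
\item $g(t)\geq K^{-1}$ for $|t|\geq\frac12$;
\item $0\leq h(z)\leq Kz^2$ for all $z$, and $h\geq K^{-1}$ on $[\frac23,2]$.
\end{enumerate}
Steps 2, 4 and 5 each require $K$ to exceed an absolute constant. We fix such
a $K$ first, and then take $\kappa$ large. Every limit as $\kappa\to\infty$
below is uniform in $k$ and in the functions satisfying (a).

\medskip\noindent
\emph{Step 1: a convex minorant.} Let $g$ satisfy (a) at level $k$. Put
$W_*=W(t_k)$, and let $W_0$ be the affine function agreeing with $W$ at
$t_{k-1}$ and $t_k$. In the variable $y=\kappa t$, define
\begin{gather*}
y_-=\kappa t_{k-1},\qquad y_+=\kappa t_k,\qquad M(y)=(y-y_-)(y-y_+),\\
p(y)=W_0(y/\kappa)/W_*=1+\alpha(y-y_+),\qquad\psi=\sqrt{p^2+2M}-p .
\end{gather*}
Here $|\alpha|\leq K^2/\kappa$. For $k=1$ we have $(y_-,y_+)=(0,1)$. For
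$k\geq2$ we have $y_-=1/(1-t_{k-2})$ and $y_+=1/(1-t_{k-1})$, both in
$[1,1+4/\kappa]$. So the coefficients of $p^2+2M$ tend to those of
$1+2y(y-1)$ if $k=1$, and to those of $1+2(y-1)^2$ if $k\geq2$. Both limits
are positive quadratics.

It follows that, for large $\kappa$, the function $\psi$ is smooth and convex
on $\mathbb R$, vanishes at $y_\pm$, and satisfies
\[
|\psi'|\leq2,\qquad\mu\psi''(y)\leq(1+y)^{-2}\quad(y\geq0),
\]
where $\mu\in(0,\frac1{10}]$ is an absolute constant, independent of $K$. Put
\[
\phi(t)=\frac{\psi(\kappa t)}{\kappa^2W_*},\qquad\theta=\frac1{\mu\kappa W_*}.
\]
Then $\phi(t_k)=0$, $|\phi'|\leq2K/\kappa$ and $\theta\leq K/(\mu\kappa)$.
Integrating the bound on $\psi''$, and using
$(1+y)(1+y')\geq(\sqrt y+\sqrt{y'})^2$, we obtain
\begin{equation}\label{eq:loss}
\big(\phi'(t)-\phi'(t')\big)(t-t')\leq\theta\big(\sqrt t-\sqrt{t'}\big)^2
\qquad(t,t'\geq0).
\end{equation}

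We claim that
\begin{equation}\label{eq:minor}
\phi\leq g\quad\text{on }[-\tfrac12,\tfrac12].
\end{equation}
By the remainder formula for linear interpolation, $W=W_0+\zeta N_k$ with
$|\zeta|\leq K/2$. Hence $u=\kappa^2W_*g$ satisfies
\[
M=pu+\frac{\zeta W}{\kappa^2W_*^2}\,u^2\leq pu+\tfrac12u^2
\]
as soon as $\kappa\geq K^2$. Thus $(p+u)^2\geq p^2+2M>0$. The continuous
function $p+u$ never vanishes and equals $1$ at $t=t_k$, so it is positive.
Therefore $u\geq\psi$, which is \eqref{eq:minor}.

\medskip\noindent
\emph{Step 2: lowering the level.} Assume that $k=1$, or that all regular
functions of level $k-1$ are admissible. We show that
\[
\tilde h(y)=\frac{y^2}{y+\mu\psi(y)}\quad(y>0),\qquad\tilde h(0)=0,
\]
is well defined and admissible.

Let $k=1$. Put $\ell=\mu+(1-\mu)y$ and $u=y(y-1)/\ell$. For $y\geq0$ and large
$\kappa$,
\[
\tfrac12u^2+pu-M=u(y-1)\Big(\frac y{2\ell}+\alpha-1+\mu\Big)\leq0,
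\]
because $u(y-1)\geq0$ and $y/\ell\leq10/9$. Hence $u\leq\psi$, and
$y+\mu\psi\geq y+\mu u=y^2/\ell$. So $0\leq\tilde h\leq\ell$, and $\tilde h$ is
admissible.

Let $k\geq2$. It suffices to check that $\tilde h$ is regular of level $k-1$.
With $t=1-1/y$ we have $M(y)=y^2y_-y_+N_{k-1}(t)$. The function $\tilde g$
attached to $\tilde h$ is therefore
\[
\tilde g=\frac{\mu\psi}{y+\mu\psi}=\frac{N_{k-1}}{\tilde W},\qquad
\tilde W=\frac{(y+\mu\psi)\big(p+\sqrt{p^2+2M}\big)}{2\mu y^2y_-y_+}.
\]
On $[\frac23,2]$, the function $\tilde W$ converges in $C^2$ to a fixed
positive function. This gives (a). Next, $\psi(y_+)=0$,
$\psi(\frac23)\to\sqrt{11/9}-1$ and $\psi(2)\to\sqrt3-1$. By convexity,
$\psi(y)\geq(1+y)/20$ on $[0,\frac23]\cup[2,\infty)$. Also
$\frac12\leq y+\mu\psi\leq3$ on $[\frac23,2]$. These estimates give (b) and
(c). The constants obtained in (a)--(c) depend only on $\mu$, so they are
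absolute, and we may assume that they do not exceed $K$.

In both cases, apply Proposition~\ref{prop:dual} to $\tilde h$, with
$\Gamma(x)^2=x+\mu\psi(\kappa x)/\kappa$. By \eqref{eq:comm} it gives
$\Tr\hat sQ\hat sQ\leq\Tr s^2\Gamma(q)^2$. Equivalently,
\begin{equation}\label{eq:key}
\Tr s^2\phi(q)+\theta\cD\geq0\qquad\text{for all $s$ and all }0\leq Q\leq\I .
\end{equation}

\medskip\noindent
\emph{Step 3: the induction.} Let $h$ be regular of level $k$, under the
assumption of Step 2. We apply Proposition~\ref{prop:jensen} with
$\phi_0=\phi$, $\lambda=\sqrt K$ and $\beta=2\theta$. For large $\kappa$ we
have $\phi(1)\leq1$ and $\beta\leq\lambda^{-2}$.

On $[\frac23,2]$ we have $w=1$ by (c), and \eqref{eq:scalar} reduces to
\eqref{eq:minor}. Elsewhere $0\leq w/z\leq K$ by (c). For large $\kappa$,
condition (b) then gives
\[
\phi(1-w/z)+\beta\,\frac wz(1-w)\leq\frac{2K(K+1)}\kappa+2\theta K
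\leq\frac1K\leq g(1-1/z).
\]
So \eqref{eq:scalar} holds. By \eqref{eq:loss}, \eqref{eq:basic} and
\eqref{eq:key},
\[
J\geq\Tr s^2\phi(q)-\frac\theta2\|[s,\sqrt q]\|^2\geq-2\theta\cD=-\beta\cD .
\]
Thus $h$ is admissible. By induction, all regular functions of all levels are
admissible. Consequently \eqref{eq:key} holds for the function $\phi$ built
from any $g$ that satisfies (a).

\medskip\noindent
\emph{Step 4: the gaps $(1-t_k,1-t_{k-1})$, $k\geq1$.} Let $h(z)=e^{a-b/z}$
correspond to the chord across such a gap. Then
$g(t)=1-(1-t)e^{a-b(1-t)}$ vanishes at $t_{k-1}$ and $t_k$, and $a,b\to1$. On
$[-\frac12,\frac12]$, the function $g$ converges in $C^4$ to $1-(1-t)e^t$. The
quotient $g/N_k$ is a second divided difference of $g$, so it converges in
$C^2$ to the positive function $(1-(1-t)e^t)/t^2$. This proves (a).

The function $xe^{a-bx}$ increases up to $x=1/b$ and decreases afterwards. Its
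values at $x=\frac12$ and $x=\frac32$ have limits less than $1$. This proves
(b). Condition (c) holds because $x^2e^{a-bx}$ is uniformly bounded for $x>0$,
and $h\to e^{1-1/z}$ uniformly on $[\frac23,2]$. So $h$ is regular, and hence
admissible.

\medskip\noindent
\emph{Step 5: the gaps $(t_k,t_{k+1})$, $k\geq1$.} Let $h(z)=e^{a-b/z}$
correspond to the chord across such a gap, and put
\[
G(r)=\frac{\kappa r^2}{h(\kappa r)}=r^2e^{b'/r-a'},\qquad
a'=a-\log\kappa,\quad b'=b/\kappa .
\]
Then $a',b'\to1$, and $G(r)=r$ at $r=1-t_{k-1}$ and at $r=1-t_k$. The function
$g(t)=G(1-t)-(1-t)$ satisfies (a) by the argument of Step 4. Indeed, its limit
$(1-t)^2e^{t/(1-t)}-(1-t)$ is positive for $t\neq0$ and has second derivative
$1$ at $t=0$. Let $\phi$ and $\theta$ be built from this $g$, and set
\[
\gamma(t)=\max\{1-t+\phi(t),\tfrac23\}^{1/2}\qquad(0\leq t\leq1).
\]

We have $\min_{r>0}G(r)\to e/4>\frac23$, while $\phi$ and $\phi'$ tend to $0$
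uniformly on $[0,1]$. With \eqref{eq:minor}, this shows that
$\gamma(t)^2\leq G(1-t)$ for $0\leq t<1$. The function $\gamma$ is constant
for $t\geq\frac13+o(1)$. Its derivative with respect to $\sqrt t$ has modulus
at most $\sqrt t\,|1-\phi'|/\gamma\leq\sqrt{1/2}+o(1)\leq\frac34$ on the
remaining range. By \eqref{eq:basic},
\[
\tfrac12\|[s,\gamma(q)]\|^2\leq\tfrac9{16}\cD\leq(1-\theta)\cD .
\]
Now let $0\leq P\leq\I$ and $Q=\I-P$. Using \eqref{eq:key} and
\eqref{eq:comm}, we get
\begin{align*}
\Tr\hat sP\hat sP&=\Tr s^2(\I-q)-\cD
\leq\Tr s^2\big(\I-q+\phi(q)\big)-(1-\theta)\cD\\
&\leq\Tr s\,\gamma(q)\,s\,\gamma(q)
\leq\Tr s\,\Gamma(\E(P))\,s\,\Gamma(\E(P)),
\end{align*}
where $\Gamma=\sqrt G$ on $(0,1]$ and $\Gamma(0)=\gamma(1)$. By
Proposition~\ref{prop:dual}, $h$ is admissible.
\end{proof}

\subsection{The saturation of the bounds}\label{sec:sat}

Two properties of \eqref{eq:env} will be used.

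First, $\delta$ and $F$ are affine under direct sums
$\tau=\bigoplus_jp_j\tau_j$ over $C=\bigoplus_jC_j$. For $\delta$ this is
clear. For $F$, pinching allows us to take $\sigma=\bigoplus_jr_j\sigma_j$.
Then $\sqrt F=\max_r\sum_j\sqrt{p_jr_jF_j}=(\sum_jp_jF_j)^{1/2}$.

Second, suppose that $\tau$ is supported in a projection $P$ with
$\E(P)=t\I$. Measuring $\{P,\I-P\}$ shows that $F\leq t$.

\begin{prop}\label{prop:sat}
\begin{enumerate}[(i)]
\item For every $\rho$ there are channels with $F<1$ for which
$\delta/(1-F)$ tends to $c_\kappa$.
\item For all $d\geq2$ and $f\in[d^{-2},1]$, we have
$\Delta_d(f)\leq L_{d^2}(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\omega'=\omega^{-1}/\kappa$,
$\ket v=\sum_i\sqrt{\omega_i'}\,\ket{ii}$ and $P=\I-\out vv$. Then
$(\omega\ot\omega')\ket v=\kappa^{-1}\ket v$ and $\E(P)=(1-1/\kappa)\I$. The
state
\[
\tau^0=\frac{P(\omega\ot\omega')}{1-1/\kappa}
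\]
has $\tau^0_C=\omega'$. Hence it has $\delta=c_\kappa/\kappa$ and
$F\leq1-1/\kappa$.

Its marginal on $A$ need not be $\omega$, so we correct it. For small $p>0$,
the operator $\omega_p=(\omega-p\tau_A^0)/(1-p)$ is a state, and
$\rS(\omega_p\|\omega)=O(p^2)$. Regard $\omega_p$ as a state with a
one-dimensional environment. The direct sum $p\tau^0\oplus(1-p)\omega_p$ has
marginal $\omega$, and so it comes from a channel. It satisfies
$\delta=pc_\kappa/\kappa+O(p^2)$ and $1-F\geq p/\kappa$. Let $p\to0$. The
ratio cannot fall below $c_\kappa$, by \eqref{eq:line} and
Proposition~\ref{prop:last}.

(ii) Now $\omega=\omega'=\I/d$ and $\kappa=d^2$. Let $\Sigma$ be the set of
$t\in(0,1]$ such that $\E(P)=t\I$ for some projection $P$. Given such a $P$,
replace it by the direct sum of its conjugates under the $d^2$ Weyl unitaries
on $A$. Both marginals of $\tau=P/\Tr P$ are then maximally mixed. So $\tau$
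comes from a channel with $\delta=-\log t$ and $F\leq t$, and \eqref{eq:known}
forces $F=t$. By taking direct sums, it remains only to show that $\Sigma$
contains all $t_k$ ($k\geq1$), all $1-t_k$ ($k\geq0$), and a dense subset of
$(t_\infty,1-t_\infty)$.

Clearly $1\in\Sigma$. If $t\in\Sigma$ and $t<1$, then $1-t\in\Sigma$. If
$t\in\Sigma$, then also $1/(\kappa t)\in\Sigma$. To see this, let $V$ in the
proof of Proposition~\ref{prop:dual} be an isometry onto the range of $P$. By
\eqref{eq:reflect}, $Z/(\kappa t)$ is a projection with expectation
$\I/(\kappa t)$. Alternating the two maps produces both sequences. This
settles $d=2$, where $t_\infty=\frac12$.

Let $d\geq3$. In the coordinate $\log\frac{t-t_\infty}{1-t_\infty-t}$, the two
maps are reflections of the real line, with fixed points $t=\frac12$ and
$t=\frac1d$. The images of $[\frac1d,\frac12]$ under the group they generate
therefore cover $(t_\infty,1-t_\infty)$. So it suffices to treat rational
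$t\in[\frac1d,\frac12]$.

Let $m$ be the denominator of $dt$, and let $C$ have a basis indexed by
$j\in\mathbb Z/m\mathbb Z$. Let $x_j$ be the fractional part of $jdt$. Since
$1\leq dt<d-1$, the number $n_j=dt-1+x_{j-1}-x_j$ is an integer between $0$
and $d-2$. The vectors
\[
\sqrt{x_j}\,\ket{1,j}+\sqrt{1-x_j}\,\ket{2,j+1}
\qquad\text{and}\qquad\ket{i,j}\quad(3\leq i\leq n_j+2)
\]
are orthonormal. The projection $P$ onto their span satisfies
$\Tr_AP=\sum_j(x_j+1-x_{j-1}+n_j)\out jj=dt\,\I$. Hence $t\in\Sigma$.
\end{proof}

\begin{remark}
The numbers in $\Lambda_\kappa$, and the maps $t\mapsto1-t$ and
$t\mapsto1/(\kappa t)$, come from Popa's study of projections with scalar
expectation onto a subfactor of index $\kappa$ \cite{Popa}. The passage from
$Q$ to $Z$ in Proposition~\ref{prop:dual} is modelled on Jones' basic
construction \cite{Jones}. The second inequality in \eqref{eq:basic} is a form
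of the Pimsner--Popa inequality \cite{PP}. The states in
Proposition~\ref{prop:sat}(ii) are marginals of locally maximally entangled
states, whose existence is studied in general in \cite{BLRV}. The explicit
vectors above follow the spectral tetris idea of \cite{CFMWZ}. The
contribution of the present paper is the entropy inequalities across the gaps,
together with their optimality.
\end{remark}

\end{document}
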